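\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}

\title{On the construction of rigid quiver Grassmannians from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Let $M$ be a rigid representation of an arbitrary
acyclic quiver. We prove that every quiver Grassmannian and every
quiver flag variety of $M$ can be reached from a point by passing to
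and from projective bundles and blow-ups, along smooth centres which
are reached in the same way. It follows that all these varieties have
generically semisimple big quantum cohomology. We also obtain a
recursion for their cardinalities, and we show that they need not be
Mori dream spaces.

\bigskip
\begin{center}{\bf Introduction}\end{center}
\medskip

Let $Q$ be a finite quiver without oriented cycles and $M$ a complex
representation of $Q$ with dimension vector $\underline d$. For a
chain of dimension vectors
$\mathbf e=(\underline e^1\le\dots\le\underline e^s=\underline d)$ we
consider the quiver flag variety
$$Fl_{\mathbf e}(M)=\{N^1\subseteq\dots\subseteq N^s=M\mid
N^r\text{ a subrepresentation},\ \udim N^r=\underline e^r\}.$$
For $s=2$ this is the quiver Grassmannian $Gr_{\underline e^1}(M)$.
The representation $M$ is called rigid if $\Ext^1(M,M)=0$. The
Grassmannians of rigid representations are the varieties behind the
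cluster monomials of $Q$.

For the Kronecker quiver, Caldero and Zelevinsky \cite{CZ} computed
the Euler characteristics in the indecomposable case. Sz\'ant\'o
\cite{Sz} refined these to point counts, which turn out to be products
of Gaussian coefficients, and Cerulli Irelli and Esposito \cite{CE}
explained the counts by a decomposition into affine cells. The general
problem is whether rigid quiver Grassmannians are always made from
linear pieces. Their counting polynomials have nonnegative
coefficients \cite{Qin}, and their cohomology is even and algebraic
\cite{CEFR}. Their rationality is the subject of \cite{Fr}. Cerulli
Irelli, Esposito, Franzen and Reineke conjecture that they have cell
decompositions, and they prove this for Dynkin and affine quivers
\cite{CEFR}. Rupel and Weist \cite{RW} prove it for generalized
Kronecker quivers.

We give a construction from linear pieces which works for every
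acyclic quiver, every rigid representation and flags of every length
(Theorem 4.1). It uses only projective bundles and smooth blow-ups,
each in both directions, so all the intermediate varieties are smooth
and projective. This is enough control to reach invariants which
cohomology and point counts do not see. Together with theorems of
Iritani \cite{Ir} and Iritani--Koto \cite{IK}, it shows that the big
quantum cohomology is generically semisimple (Theorem 4.3). These
varieties can be far from Fano: their cone of effective divisors need
not be finitely generated (Proposition 4.5).

We do not prove the cell decomposition conjecture. Our construction
involves blow-downs, and we do not know how to carry a cell
decomposition through them.

The idea is to let $M$ move. We view $Fl_{\mathbf e}(M)$ as a moduli
space of representations equipped with flags, and we vary the
stability condition until this space is empty. The flips which occur
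are those of Thaddeus \cite{Th} and Dolgachev--Hu \cite{DH}. Adding
complete flags to make every wall simple is a device of Mochizuki
\cite{Mo}, used extensively by Joyce \cite{Jo}. The transport of
semisimplicity through blow-ups goes back to Bayer \cite{Ba}, and
quantum cohomology under simple wall-crossings is studied by Gu, Yu
and Yu \cite{GYY}.

\section{\bf Facts on rigid representations and accessible varieties}

All varieties are complex. They may be disconnected or empty. The next
lemma collects standard facts.

\begin{lemma} Let $M$ be rigid of dimension vector $\underline d$.

{\rm a)} Every direct summand of $M$ is rigid, and every
$Fl_{\mathbf e}(M)$ is smooth and projective.

{\rm b)} If $M$ is indecomposable, then $\End(M)=\C$, and there is an
integral linear form $\theta$ such that $\theta(\underline d)=0$ and
$\theta(\udim P)<0$ for all subrepresentations $0\neq P\neq M$.

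{\rm c)} For such $M$ and $\theta$, a representation of dimension
vector $\underline d$ all of whose subrepresentations satisfy
$\theta\le 0$ is isomorphic to $M$.
\end{lemma}

\begin{proof} a) The first claim is clear. The pairs consisting of a
representation and a flag of subrepresentations form a vector bundle
over a product of partial flag varieties. This bundle maps properly
and equivariantly to the space of representations, in which the orbit
of $M$ is dense. Now apply generic smoothness.

b) See \cite[Lemma 4.1]{HR} and \cite[Proposition 4.4]{Ki}.

c) The orbit of $M$ is dense in the $\theta$-semistable locus. It is
also closed there, because $M$ is stable.
\end{proof}

We call a smooth projective variety {\it accessible} if it belongs to
the smallest class $\mathcal A$ of smooth projective varieties which
is closed under isomorphism, contains the empty set and the point, and
obeys the following rules.

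\begin{itemize}
\item[(A1)] $X\sqcup Y\in\mathcal A$ if and only if
$X,Y\in\mathcal A$.
\item[(A2)] If $V$ is a vector bundle of positive rank on $X$, then
$X\in\mathcal A$ if and only if $\PP(V)\in\mathcal A$.
\item[(A3)] If $Z\subset X$ is closed and nowhere dense and
$Z\in\mathcal A$, then $X\in\mathcal A$ if and only if
$\Bl_ZX\in\mathcal A$.
\end{itemize}

\begin{lemma} A product of accessible varieties is accessible.
\end{lemma}

\begin{proof} Fix $Y\in\mathcal A$. The class of all $X$ with
$X\times Y\in\mathcal A$ contains the empty set and the point. It
obeys the three rules, since
$\Bl_ZX\times Y=\Bl_{Z\times Y}(X\times Y)$ and similarly for
projective bundles. Hence it contains $\mathcal A$.
\end{proof}

\section{\bf Simple walls}

Let $H$ be a connected reductive group acting on a smooth variety $Z$
which is projective over an affine variety. Suppose that the invariant
regular functions on $Z$ are locally constant, so that all GIT
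quotients of $Z$ are projective. Let $L_t$ be ample linearized
$\mathbb Q$-line bundles depending affinely on a rational parameter
$t$ near $0$.

Write $U$ for the semistable locus of $L_0$, and $U_\pm\subseteq U$
for the semistable loci of $L_{\pm\varepsilon}$ with $\varepsilon>0$
small. Denote the quotients by $X_0$ and $X_\pm$. We say that $t=0$ is
a {\it simple wall} if the following conditions hold.

\begin{itemize}
\item[(W1)] $H$ acts freely on $U_+$ and on $U_-$.
\item[(W2)] If the orbit of $x\in U$ is closed in $U$, then the
stabilizer $H_x$ is trivial or isomorphic to $\Gm$. In the second case
its weights on $T_xZ$ lie in $\{-1,0,1\}$, and its weight on
$L_\varepsilon$ is not zero.
\item[(W3)] There is a linearized line bundle on which all these
stabilizers $\Gm$ act with weight $\pm1$.
\end{itemize}

By (W1) the varieties $X_\pm$ are smooth. Let $B\subseteq X_0$ be the
reduced closed subvariety of closed orbits with stabilizer $\Gm$. For
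such an orbit, let $n_+$ and $n_-$ be the multiplicities of the two
nonzero weights on its normal space. They are labelled as in the proof
below, which recalls the description of \cite[Section 4]{Th} and
\cite[Section 4.2]{DH}.

\begin{proposition} At a simple wall the variety $B$ is smooth. Over
each component of $B$, the preimage $E_\pm\subseteq X_\pm$ is the
projectivization of a vector bundle of rank $n_\pm$, and
$X_+\setminus E_+\cong X_-\setminus E_-$. If $B$ is accessible, then
$X_+$ is accessible if and only if $X_-$ is.
\end{proposition}

\begin{proof} We may assume that $U$ is irreducible. The points over
$X_0\setminus B$ are stable for $L_0$, so both maps $X_\pm\to X_0$ are
isomorphisms there.

Near a point of $B$ we use Luna's slice theorem. \'Etale locally on
$X_0$, the situation is that of $\Gm$ acting on
$$\C^{n_0}\oplus\C^{n_+}\oplus\C^{n_-}$$
with weights $0,1,-1$. Since the weight on $L_\varepsilon$ is not
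zero, we can choose the isomorphism $H_x\cong\Gm$ so that $U_\pm$ is
given by $x_\pm\neq0$.

In this model $X_0$ is the product of $\C^{n_0}$ with the cone of
$n_+\times n_-$ matrices of rank at most one, and
$B=\C^{n_0}\times\{0\}$. The variety $X_\pm$ is the product of
$\C^{n_0}$ with the total space of $\mathcal O(-1)^{\oplus n_\mp}$
over $\PP^{n_\pm-1}$, and $E_\pm$ is the zero section. So $B$ is
smooth, and $E_\pm\to B$ is an \'etale locally trivial fibration in
projective spaces.

The line bundle of (W3) descends to $X_\pm$, where it has degree
$\pm1$ on the fibres of $E_\pm\to B$. Therefore $E_\pm$ is the
projectivization of a vector bundle over each component of $B$.

Now suppose that $B$ is accessible. Then so are $E_+$ and $E_-$, by
(A1) and (A2). If $n_+n_-=0$ on some component of $B$, then $B=X_0$,
because $X_0$ is irreducible. In this case $X_\pm=E_\pm$ and we are
done.

Otherwise the ideal of $B$ generates the ideal of $E_\pm$ on $X_\pm$.
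We obtain morphisms
$$\Bl_{E_+}X_+\longrightarrow\Bl_BX_0\longleftarrow\Bl_{E_-}X_-.$$
They are isomorphisms, since in the local model all three spaces are
the product of $\C^{n_0}$ with the total space of $\mathcal O(-1,-1)$
over $\PP^{n_+-1}\times\PP^{n_--1}$. It remains to apply (A3) twice.
\end{proof}

\section{\bf The recursion}

A {\it type} is a nonempty finite totally ordered set $I$, together
with a map $v:I\to Q_0$ and a weakly increasing map
$\ell:I\to\mathbb Z$. Every nonempty subset of a type is again a type.

A {\it flagged representation} of type $I$ is a representation $M$
with an increasing family $(F_a)_{a\in I}$ of $Q_0$-graded subspaces,
ending with $M$, such that:
\begin{itemize}
\item[(i)] $F_a/F_{a^-}$ is one-dimensional and lies at the vertex
$v(a)$, where $F_{a^-}$ denotes the preceding subspace, or $0$;
\item[(ii)] $\sum_{\ell(a)\le r}F_a$ is a subrepresentation for every
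$r$.
\end{itemize}
Thus we choose a complete flag in each space $M_i$, and we require
certain steps of these flags to form subrepresentations.

Fix a graded space of the right dimension. The flagged representations
on it form a variety $Z_I$, on which the group $G$ of graded
automorphisms acts. It is a vector bundle over a product of complete
flag varieties, so it is smooth and irreducible. It is also projective
over the space of representations. Since $Q$ is acyclic, its invariant
regular functions are constant. Put $H=G/\Gm$, the quotient by the
scalars.

For $\lambda\in\mathbb Q^I$ and $J\subseteq I$ put
$\lambda(J)=\sum_{a\in J}\lambda_a$. We call $\lambda$ a {\it weight}
if $\lambda(I)=0$ and
$$\lambda_a>\lambda_b\quad\text{whenever }a<b\text{ and }v(a)=v(b).$$
The weights form a nonempty convex set, which is open in the hyperplane
$\lambda(I)=0$. A weight is {\it generic} if $\lambda(J)\ne0$ for all
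$\emptyset\ne J\ne I$. Each weight defines an ample $H$-linearized
$\mathbb Q$-line bundle on $Z_I$, namely
$$L_\lambda=\bigotimes_{a\in I}(F_a/F_{a^-})^{-\lambda_a}.$$
We denote the corresponding GIT quotient by $X(I,\lambda)$.

For a subrepresentation $P\subseteq M$ put
$$I(P)=\{a\in I\mid P\cap F_a\ne P\cap F_{a^-}\},\qquad
\lambda(P)=\lambda(I(P)).$$
With the induced flags, $P$ and $M/P$ are flagged representations of
types $I(P)$ and $I\setminus I(P)$.

A one-parameter subgroup of $G$ has a limit at a point of $Z_I$
exactly when its filtration consists of subrepresentations $P_n$. The
limit is then the associated graded flagged representation, and the
Hilbert--Mumford weight is $-\sum_n\lambda(P_n)$. Hence, as in
\cite{Ki}, a point is semistable if and only if $\lambda(P)\le0$ for
all $P$. It is stable if and only if $\lambda(P)<0$ for all
$0\neq P\neq M$.

If the type is a subset $J\subseteq I$, we index the flag by all of
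$I$ by repeating terms. The following comparison results from
summation by parts at each vertex.

\medskip
\noindent$(*)$ Let $(P,F)$ and $(P',F')$ be flagged representations
with the same dimension vector, of types $J,J'\subseteq I$. If
$\udim F_a\le\udim F'_a$ for all $a\in I$, then
$\lambda(J)\le\lambda(J')$, with equality only if $J=J'$.

\begin{lemma} Let $\lambda$ be a weight for $I$. Let $M'$ and $M''$ be
stable flagged representations of types $J,K\subseteq I$, where
$\lambda(J)=\lambda(K)=0$. If $\varphi:M'\to M''$ is a nonzero
morphism with $\varphi(F'_a)\subseteq F''_a$ for all $a$, then
$\varphi$ is an isomorphism and $J=K$. In particular, every
flag-preserving endomorphism of a stable flagged representation is a
scalar.
\end{lemma}

\begin{proof} The map $\varphi$ carries the flag induced on
$M'/\ker\varphi$ into the flag induced on $\operatorname{im}\varphi$.
By $(*)$ and stability,
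$$0\le-\lambda(\ker\varphi)\le\lambda(\operatorname{im}\varphi)\le0.$$
So equality holds throughout. This gives $\ker\varphi=0$,
$\operatorname{im}\varphi=M''$ and $J=K$. For the last claim, subtract
an eigenvalue from the endomorphism.
\end{proof}

It follows that for generic $\lambda$ the group $H$ acts freely on the
semistable locus. So $X(I,\lambda)$ is smooth and projective.

\begin{proposition} Let $I=J\sqcup K$ with $J,K\neq\emptyset$. Let
$\lambda$ be a weight such that $J$ and $K$ are the only nonempty
proper subsets of $I$ on which $\lambda$ has sum zero. Then an affine
line of weights through $\lambda$ which is transversal to the
hyperplane $\lambda(J)=0$ has a simple wall at $\lambda$, and
$$B\cong X(J,\lambda|_J)\times X(K,\lambda|_K).$$
\end{proposition}

\begin{proof} The nearby weights on the line are generic, which gives
(W1). The weights $\lambda|_J$ and $\lambda|_K$ are generic too.

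Let $x$ be semistable but not stable for $\lambda$. Then $x$ has a
subrepresentation $P$ with $I(P)=J$ or $I(P)=K$. The flagged
representations $P$ and $M/P$ are semistable, hence stable. So $x$
degenerates inside the semistable locus to a direct sum
$M'\oplus M''$ of stable flagged representations of types $J$ and $K$.

Conversely, take such a direct sum, with $F_a=F'_a\oplus F''_a$. For a
subrepresentation $P$ put
$$\bar P=(P\cap M')\oplus\mathrm{pr}_{M''}(P).$$
We have $\udim(P\cap F_a)\le\udim(\bar P\cap F_a)$. So $(*)$ gives
$\lambda(P)\le\lambda(\bar P)\le0$, and the direct sum is semistable.

Suppose that $\lambda(P)=0$, with $P$ nonzero and proper. Then
$\bar P$ is $M'$ or $M''$, and $I(P)=I(\bar P)$. In the first case
$P=M'$. In the second case $P$ is the graph of a morphism
$M''\to M'$. This morphism preserves the flags, because $I(P)=K$. It
is zero by Lemma 3.1, so $P=M''$.

Hence every one-parameter degeneration of $M'\oplus M''$ inside the
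semistable locus stays in its orbit, and this orbit is closed. The
same argument shows that the orbit determines the isomorphism classes
of $M'$ and $M''$.

By Lemma 3.1 the stabilizer of $M'\oplus M''$ in $G$ is $\Gm^2$. So
its stabilizer in $H$ is the group $\Gm$ which scales $M'$. The
variety $Z_I$ lies in the product of the space of representations with
flag varieties. On the tangent space of this product, $\Gm$ has
weights in $\{-1,0,1\}$. On $L_\mu$ it has weight $\pm\mu(J)$, which
is not zero for the nearby weights $\mu$. This proves (W2). For (W3),
take $(F_a/F_{a^-})\otimes(F_b/F_{b^-})^{-1}$ with $a\in J$ and
$b\in K$.

Finally, the direct sum defines a bijective morphism from
$X(J,\lambda|_J)\times X(K,\lambda|_K)$ to $B$. Since $B$ is smooth by
Proposition 2.1, this is an isomorphism.
\end{proof}

\begin{theorem} For every type $I$ and every generic weight $\lambda$,
the variety $X(I,\lambda)$ is accessible.
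\end{theorem}

\begin{proof} Induction on $|I|$. For $|I|=1$ we have a point, so let
$|I|\ge2$.

We first find a generic weight $\mu$ with $X(I,\mu)=\emptyset$. If
$v(I)$ is a single vertex, any generic $\mu$ will do. Indeed, the
first line of the flag is then a subrepresentation of positive weight.
Otherwise choose a sink $i$ of the full subquiver on $v(I)$, and a
generic $\mu$ with $\mu(v^{-1}(i))>0$. Then $M_i$ is a destabilizing
subrepresentation of every $M$.

The semistable locus depends only on the signs of the numbers
$\lambda(J)$. Different unordered pairs $\{J,I\setminus J\}$ define
different hyperplanes in the space $\lambda(I)=0$. So, after moving
$\mu$ slightly, the segment from $\mu$ to $\lambda$ meets these
hyperplanes one at a time. It consists of weights, by convexity.

By Proposition 3.2 each crossing is a simple wall. Its variety $B$ is
accessible by the induction hypothesis and Lemma 1.2. By Proposition
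2.1, accessibility passes along the segment from the empty variety
$X(I,\mu)$ to $X(I,\lambda)$.
\end{proof}

\section{\bf The varieties $Fl_{\mathbf e}(M)$ with $M$ rigid}

\begin{theorem} Let $M$ be a rigid representation of an acyclic
quiver. Then every $Fl_{\mathbf e}(M)$ is accessible. In particular,
every quiver Grassmannian of $M$ is accessible.
\end{theorem}

\begin{proof} Induction on the number of indecomposable summands, the
case $M=0$ being trivial.

Let $M$ be indecomposable and take $\theta$ from Lemma 1.1 b). Choose
a type $I$ which has $e^r_i-e^{r-1}_i$ elements $a$ with $v(a)=i$ and
$\ell(a)=r$, where $\underline e^0=0$. Choose a generic weight of the
form
$$\lambda_a=\theta_{v(a)}+\epsilon_a,\qquad\sum_a|\epsilon_a|<1.$$
For every subrepresentation $P$ of a flagged representation,
$\lambda(P)$ differs from the integer $\theta(\udim P)$ by less than
one.

So the underlying representation of a $\lambda$-semistable point is
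$\theta$-semistable, and it is isomorphic to $M$ by Lemma 1.1 c).
Conversely, $M$ with any flag of type $I$ is $\lambda$-stable. Since
$\End(M)=\C$, the quotient $X(I,\lambda)$ is the variety of all flags
of type $I$ in $M$.

This variety lies over $Fl_{\mathbf e}(M)$, as the bundle of complete
flags in the tautological vector bundles $N^r_i/N^{r-1}_i$. It is
therefore an iterated projective bundle over $Fl_{\mathbf e}(M)$. The
assertion follows from Theorem 3.3 and (A2).

Now let $M=M'\oplus M''$ with both summands nonzero, and put
$Y=Fl_{\mathbf e}(M)$. The variety $Y$ is smooth. The group $\Gm$ acts
on it by scaling $M'$, and
$$Y^{\Gm}=\bigsqcup_{\mathbf e'+\mathbf e''=\mathbf e}
Fl_{\mathbf e'}(M')\times Fl_{\mathbf e''}(M'').$$
Every component of this fixed locus is accessible, by induction and
Lemma 1.2. A flag fixed by some $t\neq1$ is compatible with the
decomposition of $M$, so the action is free away from $Y^{\Gm}$. At
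the fixed points the tangent weights lie in $\{-1,0,1\}$.

Let $\Gm$ act on $Z=Y\times\mathbb A^1$, with weight one on
$\mathbb A^1$. Take an ample linearized line bundle on $Y$ and twist
it by the rational characters $c$ of $\Gm$. For $c$ large of one sign
the semistable locus is empty. For $c$ large of the other sign it is
$Y\times(\mathbb A^1\setminus0)$, with quotient $Y$.

In between, the semistable locus changes only at the finitely many
values of $c$ for which some point of $Y^{\Gm}\times\{0\}$ is
semistable. Each of these values is a simple wall, and its variety $B$
is a union of components of $Y^{\Gm}$. So $Y$ is accessible by
Proposition 2.1.
\end{proof}

Let $X$ be a connected smooth projective variety without odd
cohomology. Its big quantum cohomology is a commutative algebra, free
of finite rank over the ring of formal power series in the Novikov
variables and in the coordinates on $H^*(X)$. It is called {\it
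generically semisimple} if the discriminant of its trace form is not
zero. For disconnected $X$ we require this on each component. We use
the following two results.

\begin{theorem} Let $X$ and $Z\subset X$ be connected smooth
projective varieties without odd cohomology.

{\rm a)} \cite{IK} Let $V$ be a vector bundle of positive rank on $X$.
The big quantum cohomology of $\PP(V)$ is generically semisimple if
and only if that of $X$ is.

{\rm b)} \cite{Ir} Let $Z$ have codimension $r\ge2$. After an
extension of the Novikov rings and an invertible formal change of the
cohomology coordinates, the big quantum cohomology algebra of
$\Bl_ZX$ is the product of that of $X$ and of $r-1$ copies of that of
$Z$. Consequently it is generically semisimple if and only if those of
$X$ and $Z$ are.
\end{theorem}

In b) the extension may identify different curve classes of $Z$. This
does not affect the vanishing of the discriminant, because by the
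divisor equation the coordinates on $H^2(Z)$ still separate these
classes.

\begin{theorem} Let $M$ be a rigid representation of an acyclic
quiver. Then every quiver Grassmannian and every quiver flag variety
of $M$ has generically semisimple big quantum cohomology.
\end{theorem}

\begin{proof} Consider the class of smooth projective varieties which
have no odd cohomology and whose big quantum cohomology is generically
semisimple. It contains the empty set and the point, and it obeys
(A1). It obeys (A2) and (A3) by Theorem 4.2 and the usual formulas for
the cohomology of projective bundles and blow-ups. Here the components
of a centre are blown up one at a time, and those of codimension one
change nothing. So this class contains all accessible varieties, and
Theorem 4.1 applies.
\end{proof}

\begin{remark} Dubrovin's conjecture \cite{Du}, in the form without
the Fano hypothesis proposed in \cite{Ba}, now predicts a full
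exceptional collection on every rigid quiver Grassmannian. Our
argument does not give one, since it uses (A2) and (A3) in both
directions.
\end{remark}

The next example shows that Theorem 4.3 reaches beyond Fano varieties
and projective GIT quotients of vector spaces. It rests on Nagata's
theorem \cite{Na} that the plane blown up in nine very general points
contains infinitely many $(-1)$-curves.

\begin{proposition} There is a rigid quiver Grassmannian whose cone of
effective divisors is not finitely generated. In particular, it is not
a Mori dream space.
\end{proposition}

\begin{proof} Let $Q$ be the tree with arrows $0\to i'\leftarrow i$
for $i=1,\dots,9$. Let $M$ have the space $\C^3$ at every vertex and
the identity on every arrow. It is the sum of three copies of the thin
sincere indecomposable, so it is rigid.

Take dimension $1$ at the vertices $0$ and $i$, and dimension $2$ at
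the vertices $i'$. The quiver Grassmannian is
$$X=\{(p,(p_i),(l_i))\mid p,p_i\in l_i\},$$
where $p,p_i$ are points and $l_i$ are lines of $\PP^2$. It is a tower
of $\PP^1$-bundles over $\PP^2$, so it is irreducible.

Let $\pi:X\to(\PP^2)^9$ be the map given by $(p_i)$. Over distinct
points its fibre $S$ is the blow-up of $\PP^2$ in these points. The
hyperplane classes of $p$ and $l_i$ restrict to the classes $h$ and
$h-E_i$, so $\Pic X\to\Pic S$ is surjective.

Suppose that the effective divisors $D_1,\dots,D_m$ generate the
effective cone of $X$. Choose a very general fibre $S$ which lies in
none of them. Let $C\subset S$ be a $(-1)$-curve, and let $L$ be a
line bundle on $X$ which restricts to $\mathcal O_S(C)$.

On every fibre over distinct points we have $\chi(L)=1$ by
Riemann--Roch, and $H^2(L)=0$ by Serre duality. Hence $\pi_*L\neq0$,
and $L\otimes\pi^*A$ has a nonzero section for sufficiently ample $A$.
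So the class of $C$ is a nonnegative combination of the classes
$D_j|_S$. Since $C^2<0$, the curve $C$ is a component of some
$D_j|_S$. This leaves only finitely many possibilities for $C$, which
contradicts Nagata's theorem.
\end{proof}

\section{\bf A recursive algorithm for the cardinalities}

On Betti numbers, Section 3 gives a wall-crossing recursion of the
familiar kind. For generic $\lambda$ put
$$p(I,\lambda)=\sum_jb_{2j}(X(I,\lambda))\,q^j,\qquad
[n]=\frac{q^n-1}{q-1}.$$
For disjoint $J,K\subseteq I$ put
\begin{align*}
n(K,J)={}&\#\{(\alpha,a,b)\mid a\in K,\ b\in J,\
\alpha:v(a)\to v(b),\ \ell(b)\le\ell(a)\}\\
&-\#\{(a,b)\mid a\in K,\ b\in J,\ v(a)=v(b),\ b<a\}.
\end{align*}

\begin{corollary} In the situation of Proposition 3.2, let $\lambda^+$
and $\lambda^-$ be weights close to $\lambda$ with
$\lambda^+(J)<0<\lambda^-(J)$. Then
$$p(I,\lambda^+)-p(I,\lambda^-)=
\bigl([n(K,J)]-[n(J,K)]\bigr)\,p(J,\lambda|_J)\,p(K,\lambda|_K).$$
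\end{corollary}

\begin{proof} If $B$ is empty, both sides vanish. Otherwise take a
point $M'\oplus M''$ over $B$ and fix its flags. The normal space to
its orbit is the space of arrow matrices allowed by (ii), modulo the
image of the Lie algebra of the stabilizer of the flags.

The two terms of $n(K,J)$ are the dimensions of the blocks from $M''$
to $M'$ in these two spaces. The map between these blocks is injective
by Lemma 3.1. So this part of the normal space has dimension $n(K,J)$.
Its nonzero vectors give nonsplit extensions with subobject $M'$, and
these are stable on the side $\lambda(J)<0$. Thus $n_+=n(K,J)$, and
likewise $n_-=n(J,K)$.

By Proposition 2.1 the Hodge--Deligne polynomials of $X_+$ and $X_-$
differ by $[n_+]-[n_-]$ times that of $B$. All three varieties are
smooth and projective, so the formula follows.
\end{proof}

We have $p(I,\lambda)=1$ for $|I|=1$, and $p(I,\mu)=0$ for the weight
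$\mu$ in the proof of Theorem 3.3. So Corollary 5.1 computes every
$p(I,\lambda)$ in finitely many steps.

Let $M$ be rigid and indecomposable. The counting polynomial of
$Gr_{\underline e}(M)$ is its Poincar\'e polynomial
\cite{Qin,CEFR}. With $I$ and $\lambda$ as in the proof of Theorem 4.1
we therefore have
$$|Gr_{\underline e}(M)_{\mathbb F_q}|=
\frac{p(I,\lambda)}{\prod_{i\in Q_0}[e_i]!\,[d_i-e_i]!}.$$
Unlike the reflection recursions of \cite{Sz}, this also applies to
the regular rigid modules of wild quivers, which reflections do not
reduce to simple modules.

\begin{remark} A cell decomposition cannot in general be obtained by
refining the strata behind the recursions of \cite{Sz}. Let $M$ be the
preprojective Kronecker module given by multiplication with $x$ and
$y$ from binary cubics to binary quartics. Consider its submodules of
dimension $(4,2)$ with no simple projective summand. They correspond
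to the planes $W$ of cubics with $\dim(xW+yW)=4$.

So this stratum is the complement in $Gr(2,4)$ of the surface of
planes $f\cdot\langle x,y\rangle$, where $f=ax^2+bxy+cy^2$. The
Pl\"ucker coordinates on this surface are
$a^2,ab,ac,b^2-ac,bc,c^2$, so it lies in no hyperplane. On the other
hand, the complement of an open $\mathbb A^4$ in $Gr(2,4)$ is a
divisor whose components form a basis of the Picard group. It is
therefore a hyperplane section. Hence the stratum contains no open
affine cell.
\end{remark}

\end{document}
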